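\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathcal H^1}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal{S}t}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Steiner problem for geometric progressions on the sides of an angle:\\ all angles and all ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Steiner tree for a countable compact set in the plane is a shortest connected set containing it. We consider the set formed by the origin and the points $\lambda^{k-1}e^{\pm i\alpha}$, $k\ge1$. Cherkashin, Paolini and Teplitskaya showed that if $\lambda\le 1/2$ and $\alpha$ is small enough, then its Steiner trees are unions of full trees on five terminals.

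We find all Steiner trees for this set, and their length, for every $0<\alpha\le\pi/2$ and every $0<\lambda<1$. There are exactly three regimes. In the first one the solutions consist of trees on five terminals. In the second one, trees on four terminals alternate with single edges. In the third one the only solution is the pair of sides of the angle. In particular, no choice of the parameters gives an indecomposable solution.

We also determine when the self-similar indecomposable tree, which the same authors obtained by adding one terminal, is a Steiner tree.
\end{abstract}

\section{Introduction}

Given a set of points in the plane, called \emph{terminals}, the Euclidean Steiner problem asks for a shortest connected set containing them; see \cite{GP,HRW} for the classical theory. The problem is NP-hard even for terminals on two parallel lines or on the sides of an angle smaller than $2\pi/3$ \cite{RTW}, and few families have been solved explicitly. They include the ladders of Chung and Graham \cite{CG} (see also \cite{BDM}), certain zig-zag lines \cite{DHW}, rectangular arrays of lattice points \cite{BRTWW}, and equally spaced points on the sides of a sufficiently wide angle \cite{BD}.

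Paolini and Stepanov \cite{PS} proved existence and regularity of solutions for arbitrary compact sets of terminals. This led to a search for infinite Steiner trees which are \emph{indecomposable}, that is, which stay connected when the terminals are removed. Examples with uncountably many terminals were found in \cite{PST,CT}, and a recent example with countably many terminals on a circle is given in \cite{CPrT}.

The closest work to ours is the paper \cite{CPT} of Cherkashin, Paolini and Teplitskaya. They place the terminals on the sides of an angle of size $2\alpha$, at distances $1,\lambda,\lambda^2,\dots$ from the vertex, and assume that
\begin{equation}\label{eq:old}
\alpha<\frac\pi6,\qquad \lambda\le\frac12,\qquad \sqrt\lambda<\frac{\cos(\pi/3+\alpha)}{\cos(\pi/3-\alpha)}.
\end{equation}
Their main theorem says that every solution is then a union of full trees on five terminals, and gives its length. The last condition in \eqref{eq:old} guarantees that a single edge passes between two consecutive pairs of terminals, and their proof rests on this fact. We are not aware of any later extension of the range \eqref{eq:old}.

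In this paper we remove all three conditions. The single edge property is false in general, and two more kinds of solutions appear.

\paragraph{The setup.}
We identify the plane with $\mathbb C$. For $0<\alpha\le\pi/2$ and $0<\lambda<1$ put
\[
A_k=\lambda^{k-1}e^{i\alpha},\qquad B_k=\lambda^{k-1}e^{-i\alpha},\qquad O=0,\qquad
\A=\A(\alpha,\lambda)=\{O\}\cup\{A_k,B_k: k\ge1\}.
\]
The terminals $A_k,B_k$ form \emph{level} $k$, and $O$ has level $\infty$. Throughout the paper
\[
c=\cos\alpha,\qquad t=\frac{\sin\alpha}{1-\lambda},\qquad R=c+\sqrt3\,t,\qquad I=\frac{\lambda\sin\alpha}{1+\lambda}.
\]
Define
\[
L_2=2,\qquad
L_4=t+\frac{\sqrt3\,c+\lambda}{1+\lambda}\quad\Big(\alpha<\frac\pi6\Big),\qquad
L_5=\sqrt{R^2+I^2}\quad\Big(\alpha<\frac\pi3\Big),
\]
with $L_4=+\infty$ for $\alpha\ge\pi/6$ and $L_5=+\infty$ for $\alpha\ge\pi/3$. Let $L=\min\{L_2,L_4,L_5\}$.

A tree with straight edges is \emph{full} if at every vertex other than a leaf three edges meet at angles $2\pi/3$; these vertices are its \emph{Steiner points}. We use three \emph{blocks}, shown in Figure~\ref{fig:blocks}.
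\begin{itemize}
\item Type 2, of depth 1: the set $[A_1A_2]\cup[B_1B_2]$.
\item Type 4, of depth 2: the set $X\cup[A_2A_3]$. Here $X$ is the full tree with a vertical middle edge, one end of which is adjacent to $A_1,A_2$ and the other to $B_1,B_2$.
\item Type 5, of depth 2: the full tree $Y$ whose three Steiner points are adjacent to $A_1$ and $B_1$, to $B_2$, and to $A_2$ and $A_3$, respectively. This is the tree found in \cite{CPT}.
\end{itemize}
Lemma~\ref{lm:blocks} shows that the block of type $j$ exists whenever $L_j=L$. The images of a set under $z\mapsto\lambda^{k-1}z$ and $z\mapsto\lambda^{k-1}\bar z$ are its \emph{copies starting at level $k$}. A \emph{chain} is the closure of the union of an infinite sequence of copies of blocks, in which the first starts at level 1, and a block of depth $\delta$ starting at level $k$ is followed by one starting at level $k+\delta$.

\begin{figure}[ht]
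\centering
\begin{tikzpicture}[scale=7]
\draw[very thick,blue] (0.9848,0.1736)--(0.6894,0.1216) (0.9848,-0.1736)--(0.6894,-0.1216);
\begin{scope}[shift={(0.75,0)}]
\draw[very thick,blue] (0.9848,0.1736)--(0.7920,0.0623)--(0.6894,0.1216)--(0.4826,0.0851)
 (0.9848,-0.1736)--(0.7920,-0.0623)--(0.6894,-0.1216) (0.7920,0.0623)--(0.7920,-0.0623);
\end{scope}
\begin{scope}[shift={(1.5,0)}]
\draw[very thick,blue] (0.9848,0.1736)--(0.8851,-0.0144)--(0.9848,-0.1736)
 (0.8851,-0.0144)--(0.7435,-0.0195)--(0.6894,-0.1216)
 (0.7435,-0.0195)--(0.6737,0.0920)--(0.6894,0.1216) (0.6737,0.0920)--(0.4826,0.0851);
\end{scope}
\foreach \s in {0,0.75,1.5}{
\begin{scope}[shift={(\s,0)}]
\draw[gray,thin] (10:0.43)--(10:1.05) (-10:0.43)--(-10:1.05);
\foreach \r/\n in {1/1,0.7/2,0.49/3}{
\fill[red] (10:\r) circle (0.007) node[above,black]{$A_{\n}$};
\fill[red] (-10:\r) circle (0.007) node[below,black]{$B_{\n}$};}
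\end{scope}}
\end{tikzpicture}
\caption{The blocks of types 2, 4 and 5 for $\alpha=\pi/18$ and $\lambda=0.7$.}
\label{fig:blocks}
\end{figure}

Our main result solves the problem for all values of the parameters.

\begin{theorem}\label{th:main}
Let $0<\alpha\le\pi/2$ and $0<\lambda<1$. The Steiner trees for $\A(\alpha,\lambda)$ have length
\[
L=\min\{L_2,L_4,L_5\}.
\]
They are exactly the chains in which every block has a type $j$ with $L_j=L$.
\end{theorem}

Thus the conclusion of \cite[Theorem 1]{CPT} holds if and only if $L_5<\min\{2,L_4\}$. For $\lambda=1/2$ this means $\alpha<17.5^\circ$, approximately, whereas \eqref{eq:old} stops at about $5.7^\circ$. Every $\lambda<1$ is allowed if $\alpha$ is small, and every $\alpha<\pi/3$ is allowed if $\lambda$ is small. All three regimes occur: for $\lambda=0.9$ and $\sin\alpha=0.05$, $0.06$, $0.07$ the strict minimum is $L_5$, $L_4$, $L_2$, respectively. The solution is unique if $2<\min\{L_4,L_5\}$, and otherwise there is a continuum of solutions. None of them is indecomposable.

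Truncating a chain solves a family of finite problems.

\begin{corollary}\label{cor:finite}
Suppose that $L<2$ and $k\ge1$. The Steiner trees for $\{A_1,\dots,A_{2k+1},B_1,\dots,B_{2k}\}$ have length $(1-\lambda^{2k})L$. Their number is $2^{k-1}$ if $L_4\ne L_5$, and $2^{2k-1}$ if $L_4=L_5$.
\end{corollary}

The paper \cite{CPT} also contains an indecomposable self-similar tree, which we now describe. Let $x_k=\lambda^{k-1}c$ for $k\ge1$, fix $x_0\ge c+\sin\alpha/\sqrt3$, and let $y_k=(-\lambda)^k\sin\alpha/(1+\lambda)$ for $k\ge0$. Put
\begin{equation}\label{eq:Z}
W=x_0+iy_0,\qquad U_k=x_k+\frac{|y_k|}{\sqrt3}+iy_{k-1},\qquad V_k=x_k-\frac{|y_{k-1}|}{\sqrt3}+iy_k\qquad(k\ge1).
\end{equation}
Let $Z$ consist of $O$, the polygonal line $WU_1V_1U_2V_2\dots$, the edges $[U_kA_k]$, $[V_kB_k]$ for odd $k$, and the edges $[U_kB_k]$, $[V_kA_k]$ for even $k$. It follows from \cite[Theorem 2]{CPT} that $Z$ is a Steiner tree under \eqref{eq:old}, for a particular $x_0$. Here is the exact condition.

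\begin{theorem}\label{th:Z}
Suppose that $t\le\sqrt3/2$. Then $Z$ is a Steiner tree for $\A\cup\{W\}$ if and only if $R\le\min\{2,L_4\}$. If this inequality is strict, then $Z$ is the only Steiner tree for $\A\cup\{W\}$.
\end{theorem}

The assumption $t\le\sqrt3/2$ holds automatically if $\alpha<\pi/3$ and $R\le2$.

\begin{remark}
Fix $0<h\le3-\sqrt3$ and an even $n$, put $t=h/2$ and let $\lambda\to1$. After translation and rescaling by $1/(1-\lambda)$, the first $n$ levels converge to the ladder $\{1,\dots,n\}\times\{0,h\}$. A tree for these levels can be completed to a tree for $\A$ at the cost $|A_nA_{n+1}|+\lambda^nL$. So by Theorem~\ref{th:main} a Steiner tree for the ladder has length at least
\[
\frac n2\min\{2+\sqrt3\,h,\ 1+\sqrt3+h\}-1 .
\]
This value is attained by Steiner trees of $n/2$ rectangles joined by unit edges. For $h=1$ it is the formula of Chung and Graham \cite{CG} for even ladders.
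\end{remark}

\paragraph{Structure of the paper.}
Section~\ref{sec:basics} recalls the general facts we need. In Section~\ref{sec:lemmas} we give each full component of a Steiner tree a weight, so that the weights add up to at least $L$, and we express the length of a component through the edges which cross vertical lines. In Section~\ref{sec:proof1} we show that no component is shorter than its weight, and deduce Theorem~\ref{th:main}. Theorem~\ref{th:Z} is proved in Section~\ref{sec:proof2}, and Section~\ref{sec:open} lists open questions. Elementary computations are postponed to the Appendix.

The use of Maxwell's formula for this problem comes from \cite{CPT}. Comparing each full component with its share of the conjectured optimum is in the spirit of the excess method for lattice arrays \cite{BRTWW}.

\section{Notation and basics}\label{sec:basics}

\subsection{Notation}

We write $\HH$ for length, that is, one-dimensional Hausdorff measure. Put
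\[
\omega=e^{i\pi/3},\qquad q=\frac{\sqrt3}{2}\,t,\qquad s_k=|A_kA_{k+1}|=(1-\lambda)\lambda^{k-1},\qquad s_\infty=0 .
\]
Then $\sum_k s_k=1$, $R=c+2q$, $x_k-x_{k+1}=cs_k$ and $\Im A_k=ts_k$. The segment $[A_kB_k]$ is \emph{rung} $k$, and the open strip $x_{k+1}<\Re z<x_k$ is \emph{gap} $k$. The \emph{height} of a point is its imaginary part.

For $\alpha<\pi/3$ let $\beta_5=\arg(R+iI)$, so that $L_5=R/\cos\beta_5$. Since $R+iI=2q+\frac{c}{1+\lambda}+\frac{\lambda}{1+\lambda}e^{i\alpha}$, we have
\begin{equation}\label{eq:M}
0<\beta_5<\alpha,\qquad L_5<M:=2q+\frac{c+\lambda}{1+\lambda}.
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lm:blocks}
\begin{itemize}
\item[(i)] If $t\ge\sqrt3/2$, then $L_4>2$ and $L_5>2$.
\item[(ii)] Let $\alpha<\pi/6$. If $X$ exists, then $\HH(X)=(s_1+s_2)L_4-s_2$. It exists if $L_4\le L_5$.
\item[(iii)] If $t\le\sqrt3/2$, then $Y$ exists and $\HH(Y)=(s_1+s_2)L_5$. Its edges arrive at $A_1,B_1,A_2,B_2,A_3$ in the directions $e^{i\beta_5}u$ with $u=\omega,\bar\omega,\omega,-\omega,-1$, respectively.
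\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:ineq}
Let $t\le\sqrt3/2$ and $\varepsilon=\frac12\lambda(1-\lambda)t^2$. Then $\alpha<\pi/3$, $R>1$, and
\[
c>\frac{1+\lambda}2,\qquad c-\lambda(2-c)>\varepsilon,\qquad c+\frac t{\sqrt3}>1+\varepsilon,\qquad L_5-R<\varepsilon s_2 .
\]
\end{lemma}

\subsection{General Steiner trees}

Let $\mathcal K$ be either $\A$ or $\A\cup\{W'\}$, where $W'$ is an interior point of the angle with $\Re W'>c$. A \emph{Steiner tree} for $\mathcal K$ is a connected set $\St\supset\mathcal K$ of minimal length. This length is clearly finite. We use the following known facts.
\begin{itemize}
\item A Steiner tree exists, is compact and contains no loop \cite{PS}. It lies in the convex hull of $\mathcal K$ \cite[Section 2.3]{CPT}.
\item Near every point other than $O$ it is a finite union of segments \cite[Section 2.3]{CPT}. Edges meet at angles at least $2\pi/3$, and each vertex outside $\mathcal K$ has degree three \cite{GP}.
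\item A compact connected set of finite length is arcwise connected \cite[Lemma 3.12]{F}. Hence two points of $\St$ are joined by exactly one arc.
\end{itemize}
In particular, Steiner points lie in the interior of the angle.

A \emph{full component} of $\St$, or just a \emph{component}, is the closure $T$ of a connected component of $\St\setminus\mathcal K$. The lengths of the components add up to $\HH(\St)$. Since there are no loops, two components share at most one terminal, and each terminal $v\ne O$ of $T$ lies on exactly one edge of $T$. We call this edge the \emph{leg} of $v$. The extreme points of the convex hull of $T$ are terminals.

\subsection{Maxwell's length formula}

\begin{lemma}[see \cite{GP} or {\cite[Lemma 2]{CPT}}]\label{lm:Maxwell}
Let $S$ be a disjoint union of finitely many finite full trees. For a leaf $v$ let $e_v$ be the unit direction of its edge, oriented towards $v$. Then $\sum_v e_v=0$ and $\HH(S)=\sum_v\bar e_v v$.
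\end{lemma}

\section{Preliminary lemmas}\label{sec:lemmas}

In this section $t\le\sqrt3/2$, so $\alpha<\pi/3$, and $\St$ is a Steiner tree for $\mathcal K$.

\subsection{Weights}

For a component $T$ let $N_k\in\{0,1,2\}$ be the number of its terminals on level $k\ge1$, and let $n\le\infty$ be its \emph{last level}, the largest level of one of its terminals. For $1\le\Lambda\le2$ define
\[
w_\Lambda(T)=\sum_{k<n,\ N_k\ge1}s_k+(\Lambda-1)\sum_{N_k=2}s_k .
\]
Follow the arc to $O$ from a non-terminal point of $T$. The first terminal on this arc is called the \emph{root} of $T$. We say that $T$ \emph{owns} its other terminals.

\begin{lemma}\label{lm:count}
Suppose that $W'$, if present, is a leaf of $\St$. Then $\sum_T w_\Lambda(T)\ge\Lambda$. If equality holds, then
\begin{itemize}
\item[(i)] the root of every component is on its last level, and each $A_k$ and each $B_k$ has exactly one owner;
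\item[(ii)] if $\Lambda<2$, then for every $k$ some component contains both $A_k$ and $B_k$.
\end{itemize}
\end{lemma}

\begin{proof}
All roots belong to $\A$. Give each terminal of level $k$ the mass $s_k$, so that $\A$ has mass 2. Then $w_2(T)$ is the mass of $T\cap\A$ minus $s_n$, which is at least the mass owned by $T$. Each $v\in\A\setminus\{O\}$ is owned by the component containing the first edge of the arc from $v$ to $O$. Hence $\sum_Tw_2(T)\ge2$.

Next, $w_\Lambda(T)=w_2(T)-(2-\Lambda)\sum_{N_k=2}s_k$, and for each $k$ at most one component has $N_k=2$. So $\sum_Tw_\Lambda(T)\ge2-(2-\Lambda)=\Lambda$. Equality in these steps gives (i) and (ii).
\end{proof}

\subsection{Crossing a gap}

The following lemma is an instance of the standard edge replacement argument, see \cite{HRW}.

\begin{lemma}\label{lm:gap}
If an edge of $\St$ meets both rung $k$ and rung $k+1$, then it makes an angle at most $\alpha$ with the real axis.
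\end{lemma}

\begin{proof}
Let the edge meet rung $k+1$ at $P$ and rung $k$ at $Q$. We have to show that $|PQ|\le s_k$. Removing the open segment between $P$ and $Q$ splits $\St$ into compact connected sets $\St_P\ni P$ and $\St_Q\ni Q$. By minimality the distance between them is at least $|PQ|$.

Every Steiner point has an edge going strictly to the left. So the lowest of the leftmost points of $\St_P$ is a terminal $v$, and its level is greater than $k$. The point $Q$ is within distance $ts_k\le s_k$ of $A_k$ or $B_k$. Hence we can go from $Q$ to $O$, and then to $v$, through finitely many terminals with steps of length at most $s_k$. One of these steps joins $\St_Q$ to $\St_P$.
\end{proof}

For the rest of the section let $T$ be a component which has a Steiner point and does not contain $W'$. Let $m$ be its \emph{first level}, the smallest level of one of its terminals; then $m<n$. Reflecting in the real axis if necessary, we may assume that the edges of $T$ have directions $e^{i\beta}\omega^j$, $j\in\mathbb Z$, where
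\[
0\le\beta\le\pi/6 .
\]
Edges parallel to $e^{i\beta}$ are called \emph{flat}, and the other edges are \emph{steep}. Each Steiner point lies on exactly one flat edge. Let $e^{i\beta}u_v$ be the direction of the leg of $v$, oriented towards $v$.

A line $\Re z=\xi$ in gap $k$ is \emph{generic} if it contains no vertex of $T$. It crosses $T$ at finitely many points $p$. The edge through $p$, oriented to the right, has direction $e^{i\beta}u_p$ with $u_p\in\{1,\omega,\bar\omega\}$. Lemma~\ref{lm:Maxwell}, applied to the part of $T$ to the right of the line, gives
\begin{equation}\label{eq:cut}
\sum_v u_v=\sum_p u_p,\qquad
\HH\big(T\cap\{\Re z\ge\xi\}\big)=e^{-i\beta}\Big(\sum_v\bar u_vv-\sum_p\bar u_pp\Big),
\end{equation}
where $v$ runs over the terminals of $T$ of level at most $k$. Define $F_k=\Re\sum_vu_v$. Then for every generic line in gap $k$
\begin{equation}\label{eq:F}
F_k=\#\{\text{flat edges crossed}\}+\tfrac12\,\#\{\text{steep edges crossed}\}.
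\end{equation}
In particular $F_k>0$ for $m\le k<n$, and $F_k=0$ for all other $k$.

\begin{lemma}\label{lm:dir}
We have $F_k\ge1$ for $m\le k<n$. The legs of $T$ satisfy
\[
u_{A_k}\in\{1,\omega,\omega^2\}\ \text{ if }\beta>\alpha,\qquad
u_{A_k}\in\{\omega,\omega^2,-1\}\ \text{ if }\beta\le\alpha,\qquad
u_{B_k}\in\{\bar\omega,\bar\omega^2,-1\}.
\]
\end{lemma}

\begin{proof}
Legs come from the interior of the angle. So the argument of $e^{i\beta}u_{A_k}$ lies in $(\alpha,\alpha+\pi)$, and that of $e^{i\beta}u_{B_k}$ lies in $(-\alpha-\pi,-\alpha)$. This gives the claim for $u_{A_k}$, and also for $u_{B_k}$ if $\alpha+\beta<\pi/3$.

If $F_k=1/2$, then gap $k$ meets no flat edge, hence contains no Steiner point. So it is crossed entirely by one steep edge.

Suppose that $\alpha+\beta\ge\pi/3$. Then $\beta\le\pi/6\le\alpha$ and $u_{B_k}\in\{\bar\omega^2,-1,\omega^2\}$. Since $F_m>0$, the only terminal of $T$ on level $m$ is $A_m$, and $u_{A_m}=\omega$. By \eqref{eq:cut}, gap $m$ is crossed entirely by an edge of direction $e^{i\beta}\omega$. This contradicts Lemma~\ref{lm:gap}.

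Thus $\alpha+\beta<\pi/3$. Steep edges make an angle at least $\pi/3-\beta>\alpha$ with the real axis, so Lemma~\ref{lm:gap} excludes $F_k=1/2$.
\end{proof}

\begin{lemma}\label{lm:length}
\begin{itemize}
\item[(i)] Let $\sigma_k$ be the number of terminals of $T$ on level $k$ whose legs are steep. Then
\[
\HH(T)\cos\beta=\Phi(T):=\sum_{k\ge1}s_k(cF_k+q\sigma_k).
\]
\item[(ii)] Suppose that $\sum_vu_v=1$ in \eqref{eq:cut}, and put $G=\sum_v\bar u_vv$. Then the numbers $\mu_p=\Re(e^{i\beta}u_p)/\cos\beta$ are positive, their sum is 1, and
\[
\sum_p\mu_p\Im p=\Im G-(\Re G-\xi)\tan\beta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Multiply the second identity in \eqref{eq:cut} by $e^{i\beta}$, take real parts, and use the first identity:
\[
\HH\big(T\cap\{\Re z\ge\xi\}\big)\cos\beta=\sum_v(\Re v-\xi)\Re u_v+\sum_v\Im u_v\Im v-\sum_p\Im u_p\Im p .
\]
The first sum equals $\sum_{j<k}(x_j-x_{j+1})F_j+(x_k-\xi)F_k$. By Lemma~\ref{lm:dir} the second one equals $\sum_{j\le k}qs_j\sigma_j$. There are at most $2F_k=O(k)$ points $p$, so the third sum and $(x_k-\xi)F_k$ are $O(k\lambda^k)$. Letting $k\to\infty$ proves (i).

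For (ii), the first identity in \eqref{eq:cut} gives $\sum_pe^{i\beta}u_p=e^{i\beta}$. Hence $\sum_p\mu_p=1$, and the imaginary part of the second identity reads $0=\Im G\cos\beta-\Re G\sin\beta-\cos\beta\sum_p\mu_p\Im p+\xi\sin\beta$.
\end{proof}

\subsection{Flat legs}

A flat leg contributes nothing to $\sigma_k$. We now show that this loss is compensated by a larger value of $F$ in an adjacent gap, with a single exception.

Call a terminal of $T$ \emph{exposed} if it is alone on the first level of $T$ or alone on its last level. Let $f_k$ be the number of non-exposed terminals of $T$ which either are on level $k$ and have $u_v=1$, or are on level $k+1$ and have $u_v=-1$. These are the non-exposed terminals whose flat legs leave them through gap $k$.

\begin{lemma}\label{lm:flat}
Either $F_k\ge1+f_k/2$ for all $m\le k<n$, or $\alpha<\pi/6$ and $T$ is a copy of $X$.
\end{lemma}

\begin{proof}
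For $f_k=0$ the inequality is Lemma~\ref{lm:dir}. Let $v$ be counted in $f_k$, and suppose that $F_k=1$. A generic line in gap $k$ close to $v$ crosses the leg of $v$ and, by \eqref{eq:F}, nothing else. Since $T$ is connected and $v$ is a leaf, $T$ has no other terminal on the same side of the line as $v$. So $v$ is exposed, a contradiction. Thus $f_k\ge1$ implies $F_k\ge3/2$.

By Lemma~\ref{lm:dir}, $f_k\le2$, and two cases remain. If $u_{A_{k+1}}=u_{B_{k+1}}=-1$, a generic line close to rung $k+1$ crosses two flat edges, so $F_k\ge2$. In the other case $\beta>\alpha$, $u_{A_k}=1$ and $u_{B_{k+1}}=-1$. Suppose that $F_k=3/2$ in this case.

Choose two generic lines in gap $k$, close to the two rungs, so that all Steiner points of $T$ in the gap lie between them. Each line crosses one flat and one steep edge. The flat edges are the legs of $A_k$ and $B_{k+1}$. These legs are distinct, so neither reaches the other line. They therefore end between the lines, at Steiner points $S$ and $S'$ respectively, and $S\ne S'$. The part of $T$ between the lines has four leaves, so it is a full tree with middle edge $[SS']$.

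The steep edges at $S$ have directions $e^{i\beta}\omega^{\pm2}$ and do not go to the right. Hence the third edge at $S$ reaches rung $k+1$ at a point $P$. The third edge at $S'$ has the opposite direction and reaches rung $k$ at a point $Q$. If $S'-S$ had direction $e^{i\beta}\omega^2$, then $P$ would lie below the line $(S'B_{k+1})$. This is impossible, as $B_{k+1}$ is the lowest point of its rung. So $S'-S$, $P-S$ and $Q-S'$ have directions $e^{i\beta}\bar\omega^2$, $e^{i\beta}\omega^2$ and $e^{i\beta}\bar\omega$.

Let $D=cs_k$ be the width of the gap, and let $r\ge r'$ be the distances of $S$ and $S'$ from its left boundary. Put $a=\tan\beta$ and $b=\tan(\pi/3-\beta)$, so that $a\le b$. Then
\begin{align*}
\Im A_k-a(D-r)+br&=\Im P\le\Im A_{k+1}=\Im A_k-D\tan\alpha,\\
\Im B_{k+1}+ar'-b(D-r')&=\Im Q\ge\Im B_k=\Im B_{k+1}-D\tan\alpha .
\end{align*}
Therefore
\[
D(b-\tan\alpha)\le(a+b)r'\le(a+b)r\le D(a-\tan\alpha).
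\]
Since $a\le b$, equality holds throughout. So $\beta=\pi/6$, $P=A_{k+1}$ and $Q=B_k$, and $T$ is a copy of $X$.
\end{proof}

The conclusions of Lemmas~\ref{lm:dir}--\ref{lm:flat} are preserved by the homothety $z\mapsto\lambda^{1-m}z$, which multiplies $\HH(T)$ and $w_\Lambda(T)$ by the same factor. So in comparing length with weight we may assume that $m=1$.

\begin{lemma}\label{lm:sum}
Suppose that $u_v\ne1$ for all $v\in T\cap\A\setminus\{O\}$, that $f_0=0$, and that $F_k\ge1+f_k/2$ for $1\le k<n$. Let $\gamma\in\{0,\beta_5\}$ and $\Lambda=\min\{2,R/\cos\gamma\}$. Then, with $\varepsilon$ as in Lemma~\ref{lm:ineq},
\[
\frac{\Phi(T)}{\cos\gamma}\ge w_\Lambda(T)+\varepsilon\sum_{k\in E}s_k,\qquad
E=\{k:\ 1\le k<n,\text{ and }N_k\le1\text{ or }F_k\ge2\}.
\]
\end{lemma}

\begin{proof}
Put $d=c/\cos\gamma$ and $g=(\Lambda-d)/2=\min\{q/\cos\gamma,\,1-d/2\}$. By \eqref{eq:M} we have $c\le d\le1$, so $t/\sqrt3\le g\le1-c/2$. Lemma~\ref{lm:ineq} gives
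\begin{equation}\label{eq:dg}
d>d-2\lambda g>\varepsilon,\qquad d+g>1+\varepsilon .
\end{equation}
We have $\sigma_k=N_k-f_{k-1}$ for $k<n$, and also for $k=n$ if $N_n=2$. Since $s_k=\lambda s_{k-1}$,
\[
\frac{\Phi(T)}{\cos\gamma}\ge\sum_{k\ge1}s_k(dF_k+g\sigma_k)\ge\sum_{1\le k<n}s_k\,(dF_k+gN_k-\lambda gf_k)+2gs_n\chi,
\]
where $\chi=1$ if $n<\infty$ and $N_n=2$, and $\chi=0$ otherwise. As $2g\ge\Lambda-1$, the last term is at least the contribution of level $n$ to $w_\Lambda(T)$.

For $k<n$ we use $f_k\le2(F_k-1)$:
\[
dF_k+gN_k-\lambda gf_k\ge d+gN_k+(F_k-1)(d-2\lambda g).
\]
The coefficient of $s_k$ in $w_\Lambda(T)$ is $0$, $1$ or $\Lambda=d+2g$, according as $N_k=0$, $1$ or $2$. By \eqref{eq:dg} the right-hand side is at least this coefficient, and exceeds it by at least $\varepsilon$ if $k\in E$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof1}

\begin{lemma}\label{lm:key}
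Let $t\le\sqrt3/2$, let $\St$ be a Steiner tree for $\mathcal K$, and let $T$ be a component whose terminals belong to $\A$. Then $\HH(T)\ge w_L(T)$. Equality is possible only in the following cases: $T$ is a segment $[A_kA_{k+1}]$ or $[B_kB_{k+1}]$; $T$ is a copy of $X$ and $L=L_4$; $T$ is a copy of $Y$ and $L=L_5$.
\end{lemma}

\begin{proof}
First let $T$ be a segment. If it joins level $k$ to a later level, then $\HH(T)\ge s_k=w_L(T)$, with equality only for $[A_kA_{k+1}]$ and $[B_kB_{k+1}]$. If it is rung $k$, then $\HH(T)=2ts_k>(L-1)s_k=w_L(T)$, because $L<M<1+\sqrt3\,t$.

Now let $T$ have a Steiner point, and assume that $m=1$. If $\alpha<\pi/6$ and $T=X$, then $w_L(T)=(s_1+s_2)L-s_2$ and the claim follows from Lemma~\ref{lm:blocks}(ii). So by Lemma~\ref{lm:flat} we may assume that $F_k\ge1+f_k/2$ for $1\le k<n$.

\medskip
\emph{Case 1: $\beta>\alpha$.} Put $\rho=(L-1)/2\in[0,1/2]$. By \eqref{eq:M}, $L\le L_5<R/c=1+2q/c$, so $q/c>\rho$. On a level with $N_k=2$ no terminal is exposed, so each of the two is counted in $\sigma_k$, $f_k$ or $f_{k-1}$. Since $s_k<s_{k-1}$,
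\[
\sum_ks_k\sigma_k\ge2\sum_{N_k=2}s_k-\sum_{k<n}s_kf_k .
\]
By Lemma~\ref{lm:length}(i),
\[
\HH(T)>\frac{\Phi(T)}{c}\ge\sum_ks_k(F_k+\rho\sigma_k)\ge\sum_{k<n}s_k\Big(1+\frac{f_k}2-\rho f_k\Big)+2\rho\sum_{N_k=2}s_k\ge w_L(T).
\]

\medskip
In the remaining cases $\beta\le\alpha$. By Lemma~\ref{lm:dir} every $\Re u_v$ is then $\frac12$, $-\frac12$ or $-1$. Since $F_1\ge1$, we get $N_1=2$, $u_{A_1}=\omega$, $u_{B_1}=\bar\omega$ and $F_1=1$. In particular Lemma~\ref{lm:sum} applies. Put
\[
C=\bar\omega A_1+\omega B_1=c+\sqrt3\sin\alpha .
\]

\medskip
\emph{Case 2: $n=2$.} If $T$ has a single terminal $v$ on level 2, then $u_v=-1$, and Lemma~\ref{lm:Maxwell} gives
\[
\HH(T)=|C-v|=|s_1R+i\lambda\sin\alpha|>s_1|R+iI|\ge s_1L=w_L(T).
\]
If $N_2=2$, then $F_2=0$ forces $\Re u_{A_2}=\Re u_{B_2}=-\frac12$, so $\sigma_2=2$. By \eqref{eq:M},
\[
\HH(T)\ge\Phi(T)=cs_1+2q(s_1+s_2)=(s_1+s_2)M-s_2>(s_1+s_2)L-s_2=w_L(T).
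\]

\medskip
\emph{Case 3: $n>2$, and $N_2\le1$ or $F_2\ge2$.} Apply Lemma~\ref{lm:sum} with $\gamma=0$ and $\Lambda=\min\{2,R\}$. We have $2\in E$ and $L-\Lambda\le L_5-R$. Using $\sum s_k=1$ and Lemma~\ref{lm:ineq}, we obtain
\[
\HH(T)\ge\Phi(T)\ge w_\Lambda(T)+\varepsilon s_2\ge w_L(T)-(L_5-R)+\varepsilon s_2>w_L(T).
\]

\medskip
\emph{Case 4: $n>2$, $N_2=2$ and $F_2<2$.} Now $0\le\Re u_{A_2}+\Re u_{B_2}<1$. By Lemma~\ref{lm:dir} this means that $u_{A_2}\in\{\omega,\omega^2\}$ and $u_{B_2}=-u_{A_2}$. So Lemma~\ref{lm:length}(ii) applies in gap 2, with
\[
G=C+\bar u_{A_2}(A_2-B_2)=x_3+(1-\lambda^2)R\pm i\lambda\sin\alpha ,
\]
where the plus sign corresponds to $u_{A_2}=\omega$. The crossing points have height at most $\xi\tan\alpha$ in absolute value. Letting $\xi\to x_3$, we get
\begin{equation}\label{eq:tilt}
\big|\pm\lambda\sin\alpha-(1-\lambda^2)R\tan\beta\,\big|\le\lambda^2\sin\alpha .
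\end{equation}
Since $\beta\ge0$, the sign is plus, and $\tan\beta\ge I/R$. Thus $\beta\ge\beta_5$. Lemma~\ref{lm:sum} with $\gamma=\beta_5$ and $\Lambda=\min\{2,L_5\}\ge L$ gives
\[
\HH(T)=\frac{\Phi(T)}{\cos\beta}\ge\frac{\Phi(T)}{\cos\beta_5}\ge w_L(T).
\]

Suppose that equality holds. Then $\beta=\beta_5$, so the mean height $\sum_p\mu_p\Im p$ tends to $\Im A_3$ as $\xi\to x_3$. For $\xi$ close to $x_3$ the crossing edges and their weights $\mu_p$ do not change, so all these edges end at $A_3$. Since $A_3$ is a leaf of $T$, there is only one such edge. Hence the terminals of $T$ are $A_1,B_1,A_2,B_2,A_3$, and its legs have the same directions as those of $Y$.

A full tree with five leaves has two Steiner points adjacent to two leaves each, and the values of $u_v$ in such a pair have ratio $\omega^{\pm2}$. So the pairs are $\{A_1,B_1\}$, $\{A_2,A_3\}$ or $\{A_1,A_3\}$, $\{A_2,B_1\}$. The second option would give two crossing paths in the angle. In the first one the directions of the edges determine the Steiner points, so $T=Y$. Finally $w_L(Y)=(s_1+s_2)L$, so $L=L_5$ by Lemma~\ref{lm:blocks}(iii).
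\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:blocks}, if $L_j=L$ then the block of type $j$ exists. If its depth is $\delta$, its copies starting at level $k$ have length $(\lambda^{k-1}-\lambda^{k+\delta-1})L$. They join each terminal of the levels $k,\dots,k+\delta-1$ to a terminal of level $k+\delta$. So a chain of such blocks is connected, contains $\A$, and has length $L$.

Suppose first that $t\le\sqrt3/2$, and let $\St$ be a Steiner tree for $\A$. Lemmas~\ref{lm:key} and~\ref{lm:count} give
\[
L\ge\HH(\St)=\sum_T\HH(T)\ge\sum_Tw_L(T)\ge L .
\]
So the chains above are Steiner trees, and $\St$ gives equality in both lemmas. It remains to show that $\St$ is such a chain.

A component with first level $k$ is of one of three kinds. It is a segment owning one terminal of level $k$, or a copy of $X$ owning level $k$ and one terminal of level $k+1$, or a copy of $Y$ owning levels $k$ and $k+1$. Assume inductively that the owners of the levels less than $k$ own nothing else and form the beginning of a chain. Then the owners of $A_k$ and $B_k$ have first level $k$.
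\begin{itemize}
\item If both are segments, they form a block of type 2. No component contains both $A_k$ and $B_k$, since it would own one of them. So $L=2$ by Lemma~\ref{lm:count}(ii).
\item If the owner is a copy of $Y$, it is a block of type 5, and $L=L_5$.
\item If the owner is a copy of $X$, then $L=L_4$. The owner of its root has first level $k+1$ and owns only one terminal there, so it is a segment. Together they form a block of type 4.
\end{itemize}
This completes the induction.

Now suppose that $t>\sqrt3/2$. By Lemma~\ref{lm:blocks}(i) we have to show that $[OA_1]\cup[OB_1]$ is the only Steiner tree. Define $\alpha'<\alpha$ by $\sin\alpha'=\frac{\sqrt3}2(1-\lambda)$. The map $\psi(re^{i\theta})=re^{i\theta\alpha'/\alpha}$ is injective and 1-Lipschitz on the convex angle $|\theta|\le\alpha$, and sends $\A(\alpha,\lambda)$ onto $\A(\alpha',\lambda)$. If $\St$ is a Steiner tree for $\A(\alpha,\lambda)$, then $\psi(\St)$ is connected, contains $\A(\alpha',\lambda)$ and has length at most 2. By the case $t=\sqrt3/2$ and Lemma~\ref{lm:blocks}(i), $\psi(\St)$ consists of the two unit segments on the sides of the smaller angle. Hence $\St=[OA_1]\cup[OB_1]$.
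\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $\St'$ be a Steiner tree for the finite set and $\St$ one for $\A$. The set $\St'\cup\lambda^{2k}\St$ is connected and contains $\A$, so $\HH(\St')\ge(1-\lambda^{2k})L$. This value is attained by the first $k$ blocks of any optimal chain whose $k$-th block ends at $A_{2k+1}$. Therefore $\St'\cup\lambda^{2k}\St$ is an optimal chain. The tree $\St'$ is the closure of its part in $\{\Re z>x_{2k+1}\}$, so it consists of the first $k$ blocks. Each block has one or two admissible types, and each block but the last has two mirror positions.
\end{proof}

\section{Proof of Theorem~\ref{th:Z}}\label{sec:proof2}

Since $R<L_5$, the conditions $R\le\min\{2,L_4\}$ and $R<\min\{2,L_4\}$ are equivalent to $R\le L$ and $R<L$.

We need finite versions of $Z$. For $1\le n\le\infty$ and finite $k$ with $0\le k\le n$ put $y_k^{(n)}=\sin\alpha\sum_{j=k}^n(-\lambda)^j$, so that $y_k^{(\infty)}=y_k$. For finite $n$ define $Z_n$ as in \eqref{eq:Z}, using these heights and the levels $1,\dots,n$. Finish it with the horizontal edge from $V_n$ to $x_{n+1}+iy^{(n)}_n$, which is $A_{n+1}$ or $B_{n+1}$. Let $Z_\infty=Z$.

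\begin{lemma}\label{lm:Zn}
If $t\le\sqrt3/2$, then $Z_n$ is a full tree of length $x_0-c+(1-\lambda^n)R$.
\end{lemma}

\begin{proof}
The heights alternate in sign and $|y^{(n)}_{k-1}|+|y^{(n)}_k|=ts_k$. So the three non-horizontal edges at level $k$ have slopes $\pm\sqrt3$ and total length $4ts_k/\sqrt3$, and $\Re(U_k-V_k)=ts_k/\sqrt3$. The horizontal edge in gap $k\ge1$ has length at least $s_k(c-(1+\lambda)t/\sqrt3)$, which is positive by Lemma~\ref{lm:ineq}. The first edge has length at least $(1-\lambda)\sin\alpha/\sqrt3$. The total length is $x_0-\lambda^nc+\sqrt3\,t\sum_{k\le n}s_k$, as claimed.
\end{proof}

\emph{Necessity.} Let $R>L$, and let $\St$ be a Steiner tree for $\A$. In $Z_n\cup\lambda^n\St$ move the free end of the first edge to $W$. This is a vertical displacement by $O(\lambda^n)$ of the end of a horizontal edge whose length is bounded below. We obtain a connected set containing $\A\cup\{W\}$, of length at most
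\[
\HH(Z)-\lambda^n(R-L)+O(\lambda^{2n}).
\]
For large $n$ it is shorter than $Z$.

\medskip
\emph{Sufficiency.} Let $R\le L$. We may assume that $x_0\ge2$. Indeed, attaching $[W,W+2]$ to $Z$ and to a Steiner tree for $\A\cup\{W\}$ shows that both optimality and uniqueness pass from $x_0+2$ to $x_0$.

The Steiner length of $\A\cup\{W'\}$ is continuous in $W'$. Choose $W'$ minimizing it on the segment $\Re W'=x_0$, $|\Im W'|\le\sin\alpha$, and let $\St$ be any Steiner tree for $\A\cup\{W'\}$. The convex hull of this set has an angle less than $2\pi/3$ at $W'$, so $W'$ is a leaf. Its edge is horizontal, since otherwise moving $W'$ would shorten it.

Let $T_0$ be the component containing $W'$. It has $\beta=0$. Regard $W'$ as a terminal of level 0 with $u_{W'}=1$, and the strip $x_1<\Re z<x_0$ as gap 0; then $F_0=1$. The proofs of Lemmas~\ref{lm:dir}--\ref{lm:flat} apply to $T_0$ with $m=0$, because $W'$ is interior to the angle and $\alpha+\beta<\pi/3$. They give $u_v\ne1$ for $v\ne W'$, and $F_k\ge1+f_k/2$ for $0\le k<n$; in particular $f_0=0$. The length formula acquires the term $(x_0-x_1)F_0$. By Lemma~\ref{lm:sum} with $\gamma=0$,
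\begin{equation}\label{eq:T0}
\HH(T_0)=x_0-c+\Phi(T_0)\ge x_0-c+w_R(T_0)+\varepsilon\sum_{k\in E}s_k .
\end{equation}
Every other component satisfies $\HH(T)\ge w_L(T)\ge w_R(T)$ by Lemma~\ref{lm:key}. So Lemma~\ref{lm:count} gives $\HH(\St)\ge x_0-c+R=\HH(Z)$. Hence $W$ is an admissible choice of $W'$, and $Z$ is a Steiner tree for $\A\cup\{W\}$.

\medskip
\emph{Uniqueness.} Let $R<L$ and take $W'=W$. All the above inequalities are equalities. A component $T\ne T_0$ cannot contain both $A_k$ and $B_k$, for then $w_L(T)>w_R(T)$. By Lemma~\ref{lm:count}(ii), $T_0$ contains all terminals, so $\St=T_0$. By \eqref{eq:T0}, $E$ is empty. As in Case 4 of Lemma~\ref{lm:key}, induction on $k$ gives $F_k=1$, $u_{A_k}\in\{\omega,\omega^2\}$ and $u_{B_k}=-u_{A_k}$.

By Lemma~\ref{lm:length}(ii) the mean height $\eta_k$ of the crossing points is constant in gap $k$, and
\[
\eta_0=y_0,\qquad \eta_k=\eta_{k-1}\pm ts_k,\qquad |\eta_k|\le ts_{k+1},
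\]
where the sign is that of $\Re u_{A_k}$. (This is the case $\beta=0$ of the recursion in \cite[Section 6]{CPT}.) The bound forces the sign to be opposite to that of $\eta_{k-1}$. So $\eta_k=y_k$ for all $k$, and the legs of $\St$ have the same directions as those of $Z$.

Since $F_k=1$, a generic line crossing a flat edge crosses nothing else. Hence the flat edges in gap $k$, and with them all Steiner points in this gap, lie at height $y_k$. By Lemma~\ref{lm:gap} the legs of level $k$ end inside the adjacent gaps, so they end at $U_k$ and $V_k$. The other steep edge at each of these points meets no Steiner point before rung $k$, so $[U_kV_k]\subset\St$. Thus $\St$ contains all steep edges of $Z$.

The remaining length of $\St$ equals the total width of the strips $\Re U_{k+1}<\Re z<\Re V_k$, $k\ge0$, where $V_0=W$. As $\St$ has to cross each of them, it does so by a flat edge, which lies at height $y_k$. Therefore $\St=Z$. \qed

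\section{Open questions}\label{sec:open}

\paragraph{Other truncations.} Corollary~\ref{cor:finite} treats the finite sets which can be cut out of an optimal chain. What are the Steiner trees for $\{A_1,B_1,\dots,A_n,B_n\}$ in general? For square ladders the answer depends on the parity of $n$ \cite{CG}.

\paragraph{Shifted progressions.} Replace each $B_k$ by $\lambda^\theta B_k$, where $0<\theta<1$. Is there still a finite list of blocks which gives all solutions?

\paragraph{Other additional terminals.} Suppose that $\alpha<\pi/3$ and $R>L$. Can an indecomposable Steiner tree be obtained by adding finitely many terminals to $\A$ in some other way than in Theorem~\ref{th:Z}?

\section*{Appendix: proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lm:blocks}]
(i) If $\alpha<\pi/3$, then $L_5>R>\frac12+\frac32$. If $\alpha<\pi/6$, then $L_4>\frac{\sqrt3}2+\frac{3/2+\lambda}{1+\lambda}>\frac{\sqrt3}2+\frac54>2$.

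\medskip
(ii) We have $A_1-A_2=ae^{i\pi/6}+be^{-i\pi/6}$ with
\[
a=\tfrac2{\sqrt3}s_1\sin(\tfrac\pi6+\alpha)>0,\qquad b=\tfrac2{\sqrt3}s_1\sin(\tfrac\pi6-\alpha)>0,\qquad a+b=\tfrac2{\sqrt3}s_1c .
\]
The Steiner points of $X$ have to be $S=A_1-ae^{i\pi/6}=A_2+be^{-i\pi/6}$ and $\bar S$. So $X$ exists exactly when
\[
2\Im S=s_1\big((1+\lambda)t-c/\sqrt3\big)
\]
is positive. Its length is then $2(a+b)+2\Im S=s_1((1+\lambda)t+\sqrt3\,c)=(s_1+s_2)L_4-s_2$. If $L_4\le L_5$, then \eqref{eq:M} gives
\[
0<M-L_4=(\sqrt3-1)\Big(t-\frac c{1+\lambda}\Big),
\]
so $\Im S>0$.

\medskip
(iii) Since $\sin\alpha<t\le\sqrt3/2$, we have $\alpha<\pi/3$. Write $\beta=\beta_5$ and $\zeta=e^{i\beta}$. Then $0<\beta<\alpha$, and $\beta<\pi/6$ because $I<t<R/\sqrt3$. Put
\begin{align*}
a_1&=\tfrac4{\sqrt3}\sin\alpha\,\sin(\tfrac\pi6+\beta), &
b_1&=\tfrac4{\sqrt3}\sin\alpha\,\sin(\tfrac\pi6-\beta),\\
a_2&=\tfrac2{\sqrt3}s_2\sin(\alpha-\beta), &
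b_2&=b_1-\tfrac2{\sqrt3}s_1\sin(\alpha+\beta),\\
\ell_1&=\tfrac2{\sqrt3}s_1\cos(\alpha+\beta-\tfrac\pi6)-b_1, &
\ell_2&=\tfrac2{\sqrt3}s_2\sin(\tfrac\pi3-\alpha+\beta).
\end{align*}
Clearly $a_1,b_1,a_2,\ell_2>0$. Since $\cos(\alpha-\frac\pi6)>\frac{\sqrt3}2\ge t>\sin\alpha$, we also have
\begin{align*}
\tfrac{\sqrt3}2\,b_2&=\lambda\sin\alpha\cos\beta-s_1R\sin\beta=(\lambda\sin\alpha-s_1I)\cos\beta>0,\\
\tfrac{\sqrt3}{2}\,\ell_1/s_1&=\big(\cos(\alpha-\tfrac\pi6)-t\big)\cos\beta+\big(\sqrt3\,t-\sin(\alpha-\tfrac\pi6)\big)\sin\beta>0 .
\end{align*}
Dividing by $\zeta$ and comparing real and imaginary parts, one checks that
\[
A_1-B_1=\zeta(a_1\omega+b_1\omega^2),\qquad
B_1-B_2=\zeta(b_1\bar\omega+\ell_1+b_2\omega),\qquad
A_2-A_3=\zeta(a_2\omega+\ell_2).
\]
Moreover $A_2-B_2=\lambda(A_1-B_1)$, and by the choice of $\beta$
\[
\tfrac{\sqrt3}2(a_2+b_2-\lambda a_1)=s_2\sin\alpha\cos\beta-(1-\lambda^2)R\sin\beta=0 .
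\]
Define $S_1=B_1-b_1\zeta\bar\omega$, $S_2=S_1-\ell_1\zeta$ and $S_3=S_2+\lambda b_1\zeta\omega^2$. The above identities give
\[
A_1=S_1+a_1\zeta\omega,\qquad B_2=S_2-b_2\zeta\omega,\qquad A_2=S_3+a_2\zeta\omega,\qquad A_3=S_3-\ell_2\zeta .
\]
So $S_1,S_2,S_3$ are the Steiner points of a full tree $Y$ with the stated directions. By Lemma~\ref{lm:Maxwell},
\[
\zeta\,\HH(Y)=\bar\omega A_1+\omega B_1+\bar\omega(A_2-B_2)-A_3=(1-\lambda^2)(R+iI),
\]
and $1-\lambda^2=s_1+s_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:ineq}]
We have $\sin\alpha\le\frac{\sqrt3}2(1-\lambda)$, so $\alpha<\pi/3$ and $c>1/2$. Hence
\[
1-c=\frac{\sin^2\alpha}{1+c}<\frac{(1-\lambda)^2}2 .
\]
This gives $c>(1+\lambda)/2$, and also
\[
c-\lambda(2-c)=(1-\lambda)-(1+\lambda)(1-c)>\frac{1-\lambda}2>\varepsilon .
\]
Next, $1-c=\sin\alpha\tan\frac\alpha2<(1-\lambda)t/\sqrt3$. So $c+t/\sqrt3-1>\lambda t/\sqrt3>\varepsilon$, and in particular $R>1$. Finally,
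\[
L_5-R=\frac{I^2}{L_5+R}<\frac{\lambda^2\sin^2\alpha}2=\varepsilon s_2 .\qedhere
\]
\end{proof}

\end{document}
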